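\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\BQ}{\mathbb Q}
\newcommand{\BD}{\mathbb D}
\newcommand{\Apl}{A_{PL}}
\newcommand{\del}{\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title[Models of Poincar\'e embeddings]{A short proof of the Lambrechts--Stanley theorem on models of Poincar\'e embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P62; 55M05, 57Q35}
\keywords{Poincar\'e embeddings, Sullivan models, mapping cones}

\begin{abstract}
A Poincar\'e embedding of an $m$-dimensional complex $P$ in an $n$-dimensional Poincar\'e duality space $W$ presents $W$ as a homotopy push-out of $P$ and a complement. Lambrechts and Stanley showed that, in high codimension, a rational model of this push-out square can be written down from a model of the map $P\to W$.

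We give a short proof of their theorem, in which the comparison with the algebraic square is given by formulas involving one module map and one chain homotopy. The proof applies whenever $n\geq 2m+3$ and makes their hypothesis on $H^1$ unnecessary. Their model of the complement under the unknotting condition follows from the same lemmas.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the geometric objects to be modelled. Throughout, (co)homology has rational coefficients, and Poincar\'e duality spaces and pairs are oriented.

\begin{defin}[Levitt \cite{Levitt}; see also \cite{Klein}]
Let $P$ be a finite complex of dimension $m$ and $W$ a Poincar\'e duality space of dimension $n$. A commutative square of spaces
\begin{equation}\label{eq-emb}
\vcenter{\xymatrix{\del T\ar[r]^i\ar[d]_j&P\ar[d]^f\\ C\ar[r]_l&W}}
\end{equation}
is a \emph{Poincar\'e embedding} if it is a homotopy push-out, $i$ is $(n-m-1)$-connected, and the pairs $(P,\del T)$ and $(C,\del T)$, formed using mapping cylinders, satisfy Poincar\'e duality in dimension $n$.
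\end{defin}

For instance, a subpolyhedron $P$ of a closed oriented PL manifold $W$ gives such a square: $T$ is a regular neighborhood of $P$ and $C$ is the closure of $W\smallsetminus T$. Knots in $S^3$ show that the homotopy class of $f$ need not determine the square. Lambrechts and Stanley \cite{LS} proved that in high codimension it does so rationally, and in a computable way.

Their result is phrased using Sullivan's functor $\Apl$ from spaces to commutative differential graded algebras (CDGA) \cite{Sullivan}. A \emph{model} of a diagram of CDGA is a diagram joined to it by a chain of objectwise quasi-isomorphisms. We look for a model of
\[
\BD':=\vcenter{\xymatrix{\Apl(W)\ar[r]^{f^*}\ar[d]_{l^*}&\Apl(P)\ar[d]^{i^*}\\ \Apl(C)\ar[r]_{j^*}&\Apl(\del T).}}
\]
Write $\#$ for the linear dual and $s$ for the suspension. The mapping cone $R\oplus_\psi sD$ of a morphism of $R$-modules $\psi\colon D\to R$ carries the \emph{semi-trivial} product, which extends the action of $R$ and satisfies $sD\cdot sD=0$.

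\begin{thm}\label{thm-main}
Let \eqref{eq-emb} be a Poincar\'e embedding with $P$ and $W$ connected and $n\geq 2m+3$. Suppose given
\begin{enumerate}
\item[\rm(i)] a CDGA model $\phi\colon R\to Q$ of $f^*$ with $R^{>n}=0$ and $Q^{>m+2}=0$;
\item[\rm(ii)] a $Q$-module $D$, weakly equivalent to $s^{-n}\#Q$, with $D^{<n-m}=0$ and $D^{>n+1}=0$;
\item[\rm(iii)] a morphism of $R$-modules $\psi\colon D\to R$ such that $H^n(\psi)$ is bijective.
\end{enumerate}
Then, with the semi-trivial products,
\[
\BD:=\vcenter{\xymatrix{R\ar[r]^\phi\ar[d]&Q\ar[d]\\ R\oplus_\psi sD\ar[r]_-{\phi\oplus\id}&Q\oplus sD}}
\]
is a commutative square of CDGA and a model of $\BD'$.

Moreover, data {\rm(i)--(iii)} can be constructed explicitly from any CDGA model of $f^*$, and one can arrange that $Q^{>m}=0$ and $D=s^{-n}\#Q$.
\end{thm}

This contains the main theorem of \cite{LS}, which is Theorem 1.2 there. In that paper $H^1(f)$ is also assumed injective, for the first assertion when $n=2m+3$ and for the second assertion in all cases.

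For the complement alone, connectivity of $f$ can make up for a lack of codimension. The next statement is \cite[Theorem 1.4]{LS}. We obtain it as a by-product.

\begin{thm}\label{thm-unknot}
Let \eqref{eq-emb} be a Poincar\'e embedding with $P$ and $W$ connected and $n-m\geq2$. Let $r\geq1$ satisfy $H_{\leq r}(W,P)=0$ and the unknotting condition $r\geq 2m-n+2$. Suppose given
\begin{enumerate}
\item[\rm(a)] a CDGA model $\phi\colon R\to Q$ of $f^*$ with $R$ connected;
\item[\rm(b)] an $R$-module $D$, weakly equivalent to $s^{-n}\#Q$, with $D^{<n-m}=0$;
\item[\rm(c)] a morphism of $R$-modules $\psi\colon D\to R$ such that $H^n(\psi)$ is bijective;
\item[\rm(d)] an acyclic submodule $L\subset R\oplus_\psi sD$ that is zero in degrees $\leq n-r-2$ and contains all elements of degree $\geq n-r$.
\end{enumerate}
Then the semi-trivial product makes $(R\oplus_\psi sD)/L$ a CDGA, and $R\to(R\oplus_\psi sD)/L$ is a model of $l^*$. Data {\rm(a)--(d)} can be constructed explicitly from any CDGA model of $f^*$.
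\end{thm}

The proof in \cite[Section 7]{LS} first compares $\BD$ and $\BD'$ as squares of modules, through a common resolution of $D$ and of the relative forms. This produces several diagrams that commute only up to homotopy. They are made strict using model structures on categories of diagrams and an auxiliary category of squares, and Sullivan models are then lifted through the result. The case of a submanifold is treated again in \cite[Section 5]{LSblowup}, also by way of module models and with $H^1(f)$ injective.

Three changes make that machinery unnecessary.
\begin{enumerate}
\item We map a Sullivan model of the square directly to $\BD$. One module map between the cokernels of the right-hand vertical arrows serves for both columns. One chain homotopy appears, and it is used as a component of the comparison map (Lemma \ref{lem-key}), so nothing has to be made strict.
\item We build the Sullivan model from right to left with a pull-back, rather than from left to right with a push-out (Lemma \ref{lem-square}). All generators then have degree at least $n-m-1$. The Blakers--Massey argument, the hypothesis on $H^1(f)$ and the division into two cases disappear.
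\item We use only cohomological properties of $\BD'$, and $\BD$ has them too. It is therefore enough to compare both squares with one especially small model.
\end{enumerate}

Several ingredients come from earlier work, and we reprove them where they are needed. The two degree arguments of Section \ref{sec-cones} are Lemmas 4.2 and 4.5 of \cite{LS}. Lemma \ref{lem-dual}(b), with its proof by adjunction, is essentially Proposition 5.5 there. Section \ref{sec-unknot} has the same outline as \cite[Section 8]{LS} and as the extension to manifolds with boundary by Cordova Bulens, Lambrechts and Stanley \cite[Theorem 4.5]{CLScompl}. For simply connected spaces the same authors obtain models with $D=s^{-n}\#Q$ from Poincar\'e duality CDGA, and they map a Sullivan model of a boundary directly to $Q\oplus ss^{-n}\#Q$ \cite[Sections 3 and 6]{CLSpretty}.

\medskip\noindent\textbf{Plan of the paper.}
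Section \ref{sec-not} fixes conventions and lists the textbook facts that we quote. Section \ref{sec-diag} constructs Sullivan models of squares. Sections \ref{sec-cones} and \ref{sec-top} treat the products on mapping cones and their attaching maps. Theorem \ref{thm-main} is proved in Section \ref{sec-stable} and Theorem \ref{thm-unknot} in Section \ref{sec-unknot}.

\section{Notation and conventions}\label{sec-not}

A CDGA is defined over $\BQ$, is non-negatively graded, and has a differential of degree $+1$. It is \emph{connected} if its degree zero part is $\BQ$. A \emph{module} is a $\mathbb Z$-graded differential module. Signs follow the Koszul rule, $(s^pF)^q=F^{p+q}$, and $\#F=\Hom(F,\BQ)$. The $A$-linear maps of all degrees from $F$ to $G$ form a complex $\Hom_A(F,G)$, whose cocycles of degree zero are the \emph{morphisms}. The mapping cone of a morphism $g\colon F\to G$ is
\[
\cone(g)=G\oplus_g sF,\qquad d(y+sx)=dy+g(x)-s\,dx .
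\]

A \emph{relative Sullivan algebra} is an inclusion of CDGA $A\to A\otimes\wedge X$, where $X=X^{\geq1}$ has a well-ordered basis such that the differential of each generator involves only $A$ and earlier generators. We identify the quotient $(A\otimes\wedge X)/A$, as a graded $A$-module, with $A\otimes\wedge^+X$. We quote the following from \cite{FHT}.
\begin{enumerate}
\item[(F1)] The cohomology of $\Apl$ is singular cohomology, naturally and multiplicatively, for spaces and for pairs \cite[Chapter 10]{FHT}.
\item[(F2)] A relative Sullivan algebra $A\otimes\wedge X$ is a semifree $A$-module \cite[Lemma 14.1]{FHT}. The monomials form a basis, so $(A\otimes\wedge X)/A$ is semifree as well.
\item[(F3)] If $N$ is semifree then $\Hom_A(N,-)$ preserves quasi-isomorphisms \cite[Proposition 6.4]{FHT}. Hence $N$ maps by a quasi-isomorphism to any module weakly equivalent to it.
\end{enumerate}

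For a module $F$ over a connected CDGA, let $\tau^{>p}F$ be the sum of $F^{>p}$ and a chosen complement of the cocycles in $F^p$. This is a submodule with cohomology $H^{>p}(F)$. In particular it is acyclic if $H^{>p}(F)=0$.

\section{Sullivan models of squares}\label{sec-diag}

A \emph{weak equivalence} of diagrams of CDGA is a morphism that is a quasi-isomorphism at each object. The first two lemmas are standard (for the first, see \cite{Brown}), and we include their proofs.

\begin{lemma}\label{lem-span}
If two diagrams of CDGA are weakly equivalent, then some diagram maps to both by weak equivalences.
\end{lemma}

\begin{proof}
It suffices to treat a chain $F\xrightarrow{a}Z\xleftarrow{b}G$, since longer chains can then be shortened step by step. Put, at each object,
\[
E=\{(x,\omega,y)\in F\times(Z\otimes\wedge(t,dt))\times G:\ \omega(0)=a(x),\ \omega(1)=b(y)\}.
\]
The projection $E\to F\times G$ is onto. Its connecting homomorphism is, up to sign, $H(a)-H(b)\colon H(F)\oplus H(G)\to H(Z)$. So $E\to F$ and $E\to G$ are weak equivalences.
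\end{proof}

\begin{lemma}\label{lem-map}
Let $u\colon A\to A'$ be a CDGA morphism with $H^0(A)=\BQ$ and $H^{<k}(\cone u)=0$, where $k\geq1$. Then $u$ extends to a quasi-isomorphism $A\otimes\wedge X\to A'$ from a relative Sullivan algebra with $X=X^{\geq k}$.
\end{lemma}

\begin{proof}
Suppose that $u$ has been extended to $u_1\colon A_1\to A'$ with $H^{<p}(\cone u_1)=0$, where $p\geq k$. Choose cocycles $a'_\nu+sa_\nu$ representing a basis of $H^p(\cone u_1)$. Form $u_2\colon A_2\to A'$ by adjoining generators $x_\nu$ of degree $p$ with $dx_\nu=-a_\nu$ and $u_2(x_\nu)=a'_\nu$. The complex $A_2/A_1$ is zero below degree $p$, and the $x_\nu$ form a basis of $H^p(A_2/A_1)$ because $H^0(A_1)=\BQ$. In the long exact sequence
\[
H^q(A_2/A_1)\to H^q(\cone u_1)\to H^q(\cone u_2)\to H^{q+1}(A_2/A_1)
\]
the first arrow is therefore bijective for $q\leq p$. Thus $H^{<p}(\cone u_2)=0$, and $H^p(\cone u_1)\to H^p(\cone u_2)$ is zero. Repeating this countably many times kills $H^p$. Then go on to degree $p+1$, and so on.
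\end{proof}

\begin{lemma}\label{lem-square}
Consider a commutative square of CDGA
\begin{equation}\label{eq-square}
\vcenter{\xymatrix{A\ar[r]^w\ar[d]_u&B\ar[d]^v\\ A'\ar[r]_g&B'}}
\end{equation}
with $H^0(A)=H^0(B)=\BQ$ and $H^{<k}(\cone u)=H^{<k}(\cone v)=0$, where $k\geq1$. It is weakly equivalent, through maps that are the identity on the top row, to a square whose columns are relative Sullivan algebras $A\to A\otimes\wedge X$ and $B\to B\otimes\wedge Y$ with $X=X^{\geq k}$ and $Y=Y^{\geq k}$.
\end{lemma}

\begin{proof}
We may assume that $g$ is onto. Indeed, $A'$ maps by a quasi-isomorphism to $\{(x,\omega)\in A'\times(B'\otimes\wedge(t,dt)):\omega(0)=g(x)\}$, and $g$ extends to the surjection $(x,\omega)\mapsto\omega(1)$.

Apply Lemma \ref{lem-map} to $v$ to get $B\otimes\wedge Y\to B'$, and let $A''=A'\times_{B'}(B\otimes\wedge Y)$. The projection $A''\to B\otimes\wedge Y$ is onto and has the same kernel as $g$, so $A''\to A'$ is a quasi-isomorphism. Now apply Lemma \ref{lem-map} to $(u,w)\colon A\to A''$. The composite $A\otimes\wedge X\to A''\to B\otimes\wedge Y$ is the bottom row of the required square.
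\end{proof}

Taking $w=\id_\BQ$ and $k=1$, we see that any model of a map of connected spaces can be replaced by a morphism of connected CDGA.

\section{Products on mapping cones}\label{sec-cones}

\begin{lemma}\label{lem-leibniz}
Let $\psi\colon D\to R$ be a morphism of $R$-modules with $(sD)^{<k}=0$, where $k\geq1$. The semi-trivial product on $R\oplus_\psi sD$ satisfies the Leibniz rule modulo $(sD)^{>2k}$. In particular, it defines a CDGA if $(sD)^{>2k}=0$.
\end{lemma}

\begin{proof}
The rule holds when one factor is in $R$, because the cone is an $R$-module. For $x,y\in sD$ its defect is an element of $sD$ of degree $|x|+|y|+1>2k$.
\end{proof}

\begin{lemma}\label{lem-mult}
Let $A\to A\otimes\wedge X$ be a relative Sullivan algebra with $X=X^{\geq k}$, and let $A\to E$ be a CDGA morphism with $E^{\geq2k}=0$. Then every morphism of $A$-modules $\lambda\colon A\otimes\wedge X\to E$ with $\lambda(1)=1$ is a CDGA morphism.
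\end{lemma}

\begin{proof}
By $A$-linearity it suffices to check $\lambda(xy)=\lambda(x)\lambda(y)$ for monomials $x,y\in\wedge X$. This is clear if one of them is $1$. Otherwise both sides have degree at least $2k$.
\end{proof}

\section{Dualizing modules and top-degree maps}\label{sec-top}

\begin{defin}
Let $A$ be a CDGA with $H^0(A)=\BQ$. An $A$-module $F$ is \emph{$p$-dualizing} if $H(F)\cong s^{-p}\#H(A)$ as $H(A)$-modules. We say that $A$ \emph{satisfies duality in dimension $n$} if it is $n$-dualizing over itself. In that case, following \cite{LS}, a morphism of $A$-modules $D\to A$ is a \emph{top-degree map} if it is bijective on $H^n$.
\end{defin}

If $F$ is $p$-dualizing then $H^p(F)\cong\BQ$, and $sF$ is $(p-1)$-dualizing. The property is preserved by quasi-isomorphisms of modules and by restriction along quasi-isomorphisms of CDGA. Every model of $W$ satisfies duality in dimension $n$.

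\begin{lemma}\label{lem-dual}
Let $F$ be a $p$-dualizing $A$-module and $N$ a semifree $A$-module.
\begin{enumerate}
\item[\rm(a)] There is a quasi-isomorphism $F\to s^{-p}\#A$.
\item[\rm(b)] The natural map $H^q(\Hom_A(N,F))\to\Hom(H^{p-q}(N),H^p(F))$ is bijective for all $q$.
\item[\rm(c)] If $N$ is also $p$-dualizing, there is a quasi-isomorphism $N\to F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $E=s^{-p}\#A\cong\Hom(A,s^{-p}\BQ)$. For every module $G$, evaluation at $1$ is an isomorphism of complexes $\Hom_A(G,E)\cong\Hom(G,s^{-p}\BQ)$. So (b) holds with target $E$ and any source. In particular some morphism $F\to E$ is non-zero on $H^p$. The same adjunction over $H(A)$ shows that the degree zero endomorphisms of $H(E)=s^{-p}\#H(A)$ are the scalars. As $H(F)\cong H(E)$, this morphism is a quasi-isomorphism. This proves (a), and (b) and (c) follow by (F3).
\end{proof}

The next lemma is the central step of both theorems.

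\begin{lemma}\label{lem-key}
Let $\alpha\colon A\to R$ be a quasi-isomorphism of CDGA satisfying duality in dimension $n$, and let $\psi\colon D\to R$ be a top-degree map. Let $A\to A\otimes\wedge X$ be a relative Sullivan algebra with $H^n(A\otimes\wedge X)=0$, and put $N=(A\otimes\wedge X)/A$. For every quasi-isomorphism of $A$-modules $\theta\colon N\to sD$ there are a scalar $c\neq0$ and a quasi-isomorphism of $A$-modules
\[
\lambda\colon A\otimes\wedge X\to R\oplus_\psi sD
\]
that restricts to $\alpha$ on $A$ and induces $c\theta$ on the quotients.
\end{lemma}

\begin{proof}
Write $A\otimes\wedge X=A\oplus N$, and write the differential of $x\in N$ as $\delta(x)+d_Nx$ with $\delta(x)\in A$. The corresponding component of the differential of $R\oplus_\psi sD$ is $\eta\colon sD\to R$, $\eta(sy)=\psi(y)$. Both $\alpha\delta$ and $\eta\theta$ are cocycles of degree one in $\Hom_A(N,R)$, so they induce maps $H^{n-1}(N)\to H^n(R)\cong\BQ$.

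The map induced by $\eta\theta$ is bijective because $\psi$ is a top-degree map. The one induced by $\alpha\delta$ is onto, because $\delta$ induces the connecting homomorphism and $H^n(A\otimes\wedge X)=0$. Hence they agree up to a non-zero factor $c$. By Lemma \ref{lem-dual}(b),
\[
\alpha\delta-c\,\eta\theta=dh-hd_N
\]
for some $A$-linear map $h\colon N\to R$ of degree zero. This equation says exactly that
\[
\lambda(a+x)=\alpha(a)+h(x)+c\,\theta(x)\qquad(a\in A,\ x\in N)
\]
commutes with the differentials. By the five lemma $\lambda$ is a quasi-isomorphism.
\end{proof}

We also need a supply of top-degree maps.

\begin{lemma}\label{lem-exist}
Let $\phi\colon R\to Q$ be a morphism of connected CDGA, where $R$ satisfies duality in dimension $n$ and $H^{>m}(Q)=0$. One can construct an $R$-module $F$ with $F^{<n-m}=0$, a quasi-isomorphism $\gamma\colon F\to s^{-n}\#Q$, and a top-degree map $\xi\colon F\to R$. If $R^{>n}=0$ then $F^{>n+1}=0$.
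\end{lemma}

\begin{proof}
Take a quasi-isomorphism $\rho\colon R\to s^{-n}\#R$ from Lemma \ref{lem-dual}(a), and put
\[
F_0=s^{-1}\cone\bigl((\rho,\,s^{-n}\#\phi)\colon R\oplus s^{-n}\#Q\to s^{-n}\#R\bigr).
\]
If $R^{>n}=0$ then $F_0^{>n+1}=0$. Let $\xi$ and $\gamma$ be the projections of $F_0$ to $R$ and to $s^{-n}\#Q$. They identify $H(F_0)$ with the graph of $-H(\rho)^{-1}H(s^{-n}\#\phi)$. So $\gamma$ is a quasi-isomorphism, and $\xi$ is a top-degree map because $H^n(s^{-n}\#\phi)$ is dual to $H^0(\phi)$.

Let $F$ be the sum of $F_0^{>n-m}$ and a complement of the coboundaries in $F_0^{n-m}$. It is a submodule since $R$ is connected, and $F\to F_0$ is a quasi-isomorphism since $H^{<n-m}(F_0)=0$. Restrict $\xi$ and $\gamma$ to $F$.
\end{proof}

\section{The model of the square in high codimension}\label{sec-stable}

In this section we prove Theorem \ref{thm-main}. We list some cohomological properties shared by $\BD'$ and $\BD$, and show that every square having them is weakly equivalent to $\BD$, provided $Q$ is small enough. We then construct data with such a $Q$.

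Fix a Poincar\'e embedding \eqref{eq-emb} with $P$ and $W$ connected and $n-m\geq2$, and put
\[
k=n-m-1.
\]

\begin{defin}
A commutative square of CDGA \eqref{eq-square} is a \emph{Poincar\'e square} (for $f$) if
\begin{enumerate}
\item[(P1)] its top row is a model of $f^*$;
\item[(P2)] the induced map $\cone u\to\cone v$ is a quasi-isomorphism;
\item[(P3)] $\cone v$ is an $(n-1)$-dualizing $B$-module;
\item[(P4)] $H^n(A')=0$.
\end{enumerate}
\end{defin}

These conditions are invariant under weak equivalence of squares. Since $H^{>m}(B)=0$, conditions (P2) and (P3) give
\begin{equation}\label{eq-conn}
H^{<k}(\cone u)=H^{<k}(\cone v)=0.
\end{equation}

\begin{lemma}\label{lem-geom}
$\BD'$ is a Poincar\'e square.
\end{lemma}

\begin{proof}
By (F1), the cones of $l^*$ and $i^*$ have cohomology $sH^*(W,C)$ and $sH^*(P,\del T)$. So (P2) is excision for the homotopy push-out, and (P3) is Poincar\'e duality for $(P,\del T)$. Finally $H^n(C)\cong H_0(C,\del T)\cong H_0(W,P)=0$.
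\end{proof}

For the rest of this section assume $n\geq2m+3$. Equivalently, $k\geq m+2$, or again $2k>n$.

\begin{lemma}\label{lem-alg}
For any data {\rm(i)--(iii)}, $\BD$ is a Poincar\'e square of CDGA, and its bottom row is zero in degrees $\geq2k$.
\end{lemma}

\begin{proof}
The module $sD$ lies in degrees $k,\dots,n$, so the bottom row is zero above degree $n$ and consists of CDGA by Lemma \ref{lem-leibniz}. We have $\phi\psi=0$, because $D$ starts in degree $n-m>m+2$. Thus $\phi\oplus\id$ is a CDGA morphism. Both vertical maps are injective with cokernel $sD$, which gives (P2) and (P3). Condition (P4) holds because $H^n(\psi)$ is onto and $H^{n+1}(D)=0$.
\end{proof}

\begin{prop}\label{prop-compare}
Suppose that data {\rm(i)--(iii)} satisfy $Q^{\geq k}=0$. Then every Poincar\'e square is weakly equivalent to $\BD$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-span}, some morphism $w\colon A\to B$ maps by weak equivalences both to $\phi$ and to the top row of the given square. Composing with the vertical maps, we may take $w$ as the top row. We then have quasi-isomorphisms $\alpha\colon A\to R$ and $\beta\colon B\to Q$ with $\phi\alpha=\beta w$. By \eqref{eq-conn} and Lemma \ref{lem-square}, we may further assume that the square is
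\[
\xymatrix{A\ar[r]^w\ar[d]&B\ar[d]\\ A\otimes\wedge X\ar[r]_g&B\otimes\wedge Y}
\]
with $X=X^{\geq k}$ and $Y=Y^{\geq k}$. The cokernels $N=A\otimes\wedge^+X$ and $M=B\otimes\wedge^+Y$ of the vertical maps are semifree over $A$ and $B$ respectively, and are zero below degree $k$. By (P2), $g$ induces a quasi-isomorphism $\bar g\colon N\to M$.

By (P3) and (ii), $M$ and $sD$ are $(n-1)$-dualizing $B$-modules. Lemma \ref{lem-dual}(c) gives a quasi-isomorphism of $B$-modules $\theta\colon M\to sD$. By (P4), Lemma \ref{lem-key} applies to $\theta\bar g$. After rescaling $\theta$, it gives a quasi-isomorphism of $A$-modules
\[
\lambda\colon A\otimes\wedge X\to R\oplus_\psi sD
\]
that extends $\alpha$ and induces $\theta\bar g$. Define a $B$-linear map
\[
\mu\colon B\otimes\wedge Y\to Q\oplus sD,\qquad \mu(b+y)=\beta(b)+\theta(y)\qquad(b\in B,\ y\in M).
\]
The component of $dy$ in $B$ has degree greater than $k$, so $\beta$ kills it. Hence $\mu$ commutes with the differentials, and it is a quasi-isomorphism by the five lemma.

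Next, $(\phi\oplus\id)\lambda=\mu g$. On $A$ this is the equation $\phi\alpha=\beta w$. On $x\in N$, both sides have component $\theta\bar g(x)$ in $sD$, and their components in $Q$ lie in $Q^{\geq k}=0$.

Finally, $\lambda$ and $\mu$ are multiplicative by Lemma \ref{lem-mult}, since their targets are zero in degrees $\geq2k$. So $(\alpha,\beta,\lambda,\mu)$ is a weak equivalence of squares of CDGA with target $\BD$.
\end{proof}

\begin{prop}\label{prop-construct}
From any model of $f^*$ one can construct data {\rm(i)--(iii)} with $Q^{>m}=0$ and $D=s^{-n}\#Q$.
\end{prop}

\begin{proof}
As noted after Lemma \ref{lem-square}, we can pass to a model $R_1\to Q_1$ with both algebras connected. The ideals $\tau^{>n}R_1$ and $\tau^{>m}Q_1$ are acyclic, and the first maps into the second because $n>m$. Dividing by them gives a model $\phi_0\colon R_0\to Q$ of connected CDGA with $R_0^{>n}=0$ and $Q^{>m}=0$. The $Q$-module $D=s^{-n}\#Q$ lies in degrees $n-m,\dots,n$, so it satisfies (ii).

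Lemma \ref{lem-exist} gives $R_0\xleftarrow{\xi}F\xrightarrow{\gamma}D$, with $F$ in degrees $n-m,\dots,n+1$. We enlarge $R_0$ so that it contains $D$. The $R_0$-module $J=D\oplus_\gamma sF$ is acyclic and lies in degrees $k,\dots,n$. Let $R=R_0\oplus J$ be the mapping cone of the morphism $s^{-1}J\to R_0$ that is $\xi$ on $F$ and zero on $s^{-1}D$. Thus
\begin{equation}\label{eq-R}
R=R_0\oplus D\oplus sF,\qquad d(sx)=\xi(x)+\gamma(x)-s\,dx\quad(x\in F).
\end{equation}
By Lemma \ref{lem-leibniz}, $R$ is a CDGA with $J\cdot J=0$. We have $R^{>n}=0$, and $R_0\to R$ is a quasi-isomorphism.

Extend $\phi_0$ by zero on $J$. The resulting algebra map $\phi\colon R\to Q$ commutes with $d$, because $\xi(F)$ lies in degrees $>m$. So $\phi$ satisfies (i). The inclusion $\psi\colon D\to R$ is $R$-linear, because $J\cdot D=0$ and $\phi(J)=0$. By \eqref{eq-R}, $\psi\gamma$ and $-\xi$ induce the same map $H(F)\to H(R)$, so $\psi$ satisfies (iii).
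\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The second assertion is Proposition \ref{prop-construct}. Let $\BD_0$ be the square associated with the data constructed there. Since $m<k$, Proposition \ref{prop-compare} shows that every Poincar\'e square is weakly equivalent to $\BD_0$. By Lemmas \ref{lem-geom} and \ref{lem-alg}, this applies to $\BD'$ and to the square $\BD$ associated with any data (i)--(iii). Hence $\BD\simeq\BD_0\simeq\BD'$.
\end{proof}

\section{The model of the complement under the unknotting condition}\label{sec-unknot}

Here we need only the left column of the preceding argument.

\begin{proof}[Proof of Theorem \ref{thm-unknot}]
We have $k=n-m-1\geq1$, and the unknotting condition says that $2k\geq n-r$.

Let data (a)--(c) be given. By Lemmas \ref{lem-span} and \ref{lem-geom}, we can replace the top row of $\BD'$ by a morphism $A\to B$ that maps to $\phi$ by a weak equivalence $(\alpha,\beta)$, and the result is a Poincar\'e square. By \eqref{eq-conn} and Lemma \ref{lem-map}, its left column has a Sullivan model $A\to A\otimes\wedge X$ with $X=X^{\geq k}$. This is a model of $l^*$.

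By (P2), (P3) and Lemma \ref{lem-dual}(a), the semifree $A$-module $N=(A\otimes\wedge X)/A$ is weakly equivalent to $ss^{-n}\#B$. So is $sD$, by (b). Hence (F3) gives a quasi-isomorphism $N\to sD$, and Lemma \ref{lem-key} gives a quasi-isomorphism of $A$-modules
\[
\lambda\colon A\otimes\wedge X\to R\oplus_\psi sD
\]
extending $\alpha$.

Now let $L$ be as in (d). It is an ideal, since $sD\cdot L$ lies in degrees at least $k+n-r-1\geq n-r$. The quotient $E=(R\oplus_\psi sD)/L$ is zero in degrees $\geq2k$, so it is a CDGA by Lemma \ref{lem-leibniz}. The composite of $\lambda$ with the projection to $E$ is a quasi-isomorphism, and it is multiplicative by Lemma \ref{lem-mult}. Therefore $R\to E$ is a model of $l^*$.

To construct the data, pass to a model $\phi$ with $R$ and $Q$ connected, and let $\psi\colon D\to R$ be the map $\xi\colon F\to R$ of Lemma \ref{lem-exist}. The map $\lambda$ above was built without reference to $L$, and it shows that
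\[
H^q(R\oplus_\psi sD)\cong H^q(C)\cong H_{n-q}(C,\del T)\cong H_{n-q}(W,P)=0\qquad\text{for }q\geq n-r .
\]
So $L=\tau^{>n-r-1}(R\oplus_\psi sD)$ satisfies (d).
\end{proof}

\end{document}
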